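\documentclass[oneside,a4paper,11pt,reqno]{amsart}

\usepackage[margin=35mm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\Var}{Var}

\title[A short proof for the Bose gas with three-body interactions]{A short proof of the energy asymptotics for the dilute Bose gas with three-body interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nam, Ricaud and Triay (2022) showed that a Bose gas of low density $\rho$, with a repulsive three-body potential of scattering energy $b$, has ground state energy $b\rho^3/6$ per volume to leading order. We give a short, self-contained proof, with an error bound that depends on the potential only through its range. The lower bound uses neither Dyson's lemma nor Temple's inequality, and the upper bound involves no cross terms.
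\end{abstract}

\maketitle

\section{Introduction}

The ground state of a dilute Bose gas is strongly correlated at short distances. As a result, the leading order of its energy is governed by a scattering problem and not by the integral of the potential. For a repulsive pair potential of scattering length $a$, the energy per volume at density $\rho$ is
\[
	e_{\rm 2B}(\rho)=4\pi a\rho^2(1+o(1)) \qquad\text{as } \rho a^3\to0 .
\]
The upper bound is due to Dyson~\cite{Dyson} and the lower bound to Lieb and Yngvason~\cite{LY}. The latter cut the system into Neumann boxes, trade most of the kinetic energy for a soft potential by Dyson's lemma, and use the remainder in Temple's inequality. Later lower bounds avoid Dyson's lemma by means of Bogoliubov theory, see for instance~\cite{BFS} and, for more dilute regimes,~\cite{BBCO}.

For three-body interactions, the leading order was found by Nam, Ricaud and Triay, first in the Gross--Pitaevskii limit~\cite{NRT-GP} and then in the thermodynamic limit~\cite{NRT}. (See~\cite{Brooks} for the next order in the former.) The lower bound in~\cite{NRT} follows the scheme of~\cite{LY}. It requires a Dyson lemma for non-radial potentials, a many-body version of it with cut-offs that exclude four-body collisions, and Temple's inequality. The upper bound relies on a cubic transformation in Fock space from~\cite{NRT-GP}. Junge and Visconti~\cite{JV} obtained a much simpler upper bound from a Jastrow state, see also~\cite{Visconti}. They expand its energy into three-, four- and five-body terms, and control the last two by pointwise bounds on the gradient of the scattering solution.

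The purpose of this paper is to simplify both halves of the proof. Let $f$ be a truncated scattering solution for the potential $V$, and let $U$ be the small error it leaves in the scattering equation. A subscript $T$ will mean that a function is evaluated at the triple of particles $T$. Apart from a cut-off at the boundary, our lower bound starts from the identity
\[
	\int \Psi\sum_T U_T=\int\Big(\nabla\Psi\cdot\sum_T\nabla f_T+\Psi\sum_T V_Tf_T\Big),
\]
which is \emph{linear} in the wave function $\Psi$. The Cauchy--Schwarz inequality bounds the right side in terms of the energy of $\Psi$, and the Poincar\'e inequality allows us to replace $\Psi$ by a constant on the left. All remaining integrals are averages over independent, uniformly distributed particles. This argument takes the place of both Dyson lemmas, the four-body cut-offs and Temple's inequality. Bounding an energy from below with a test vector field is a classical idea, known for capacities as Thomson's principle~\cite{PS}, and truncated capacitary potentials are familiar test functions in homogenization~\cite{CM}. The division into boxes is that of~\cite{LY}.

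For the upper bound we keep the trial state of~\cite{JV} and their way of bounding its norm. We compute its energy with an identity of Jackson and Feenberg~\cite{JF} from the theory of quantum liquids, so that the four- and five-body terms never appear.

\section{Main result}

\subsection{Model}
Call a function $g$ on $\R^3\times\R^3$ \emph{three-body symmetric} if $g(x_1-x_2,x_1-x_3)$ is invariant under permutations of $x_1,x_2,x_3$. For such $g$ and a set $T=\{i,j,k\}$ of three particle labels, put
\[
	g_T=g(x_i-x_j,x_i-x_k).
\]
Given a three-body symmetric potential $V\ge0$, the Hamiltonian of $N$ bosons in $\Omega=[-L/2,L/2]^3$ is
\[
	H_{N,L}=\sum_{i=1}^N-\Delta_{x_i}+\sum_T V_T \qquad\text{on } L^2_s(\Omega^N),
\]
with Neumann boundary conditions. Its quadratic form is
\[
	\cE(\Psi)=\int_{\Omega^N}\Big(|\nabla\Psi|^2+\sum_TV_T|\Psi|^2\Big),
\]
restricted to the symmetric functions in $H^1(\Omega^N)$. We study the thermodynamic limit (see~\cite{Ruelle} for its existence)
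\[
	e_{\rm 3B}(\rho)=\lim_{\substack{N\to\infty\\ N/L^3\to\rho}}\frac{\inf\sigma(H_{N,L})}{L^3}.
\]

\subsection{Scattering energy}
For three particles we use the coordinates
\[
	c=\tfrac13(x_1+x_2+x_3)\in\R^3,\qquad \bx=(x_1-x_2,x_1-x_3)\in\R^6 .
\]
This change of variables has Jacobian one, and the chain rule gives
\begin{equation}\label{eq:coordinates}
	\sum_{i=1}^3\nabla_{x_i}u\cdot\nabla_{x_i}v=\frac13\nabla_cu\cdot\nabla_cv+2\,\cM\nabla_{\bx}u\cdot\cM\nabla_{\bx}v,
	\qquad
	\cM=\begin{pmatrix}1&\frac12\\[2pt] \frac12&1\end{pmatrix}^{1/2},
\end{equation}
where $\cM$ acts on $\R^3\times\R^3$. We write $\Delta_{\cM}=\operatorname{div}(\cM^2\nabla)$. The (modified) scattering energy of~\cite{NRT,NRT-GP} is
\begin{equation}\label{eq:b}
	b=b_{\cM}(V)=\inf_{\varphi\in\dot H^1(\R^6)}\int_{\R^6}\Big(2|\cM\nabla\varphi|^2+V|1-\varphi|^2\Big).
\end{equation}

\subsection{Main result}
The following is~\cite[Theorem 1]{NRT}, with explicit error terms.

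\begin{theorem}\label{thm:main}
There are universal constants $c_0,C>0$ with the following property. Let $V:\R^6\to[0,\infty)$ be bounded, three-body symmetric and supported in $\{|\bx|\le R_0\}$. If $0<\rho R_0^3\le c_0$, then
\[
	\frac16b_{\cM}(V)\rho^3\Big(1-C(\rho R_0^3)^{1/4}\Big)\le e_{\rm 3B}(\rho)\le\frac16b_{\cM}(V)\rho^3\Big(1+C(\rho R_0^3)^{4/7}\Big).
\]
In particular, as $Y=\rho\, b_{\cM}(V)^{3/4}\to0$,
\[
	e_{\rm 3B}(\rho)=\frac16b_{\cM}(V)\rho^3\big(1+\mathcal O(Y^{1/4})\big).
\]
\end{theorem}

\begin{remark}
Since $\rho R_0^3=(R_0b^{-1/4})^3\,Y$, the last error is uniform in $V$ when $R_0b^{-1/4}$ is bounded. It remains a positive power of $Y$ when $R_0b^{-1/4}\le Y^{-s}$ for a fixed $s<1/3$. No norm of $V$ enters the constants. The exponent $4/7$ is the one found in~\cite{JV} for hard cores.
\end{remark}

Section~\ref{sec:scattering} constructs the truncated scattering solution. The lower and upper bounds are then proved in Sections~\ref{sec:lower} and~\ref{sec:upper}, which are independent of each other. Throughout, $C$ denotes universal constants.

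Replacing $V$ by $R_0^2V(R_0\,\cdot)$ and $\rho$ by $\rho R_0^3$ multiplies both $e_{\rm 3B}(\rho)$ and $b\rho^3$ by $R_0^5$. We therefore assume from now on that $R_0=1$. Then $b\le C$, as one sees by inserting in~\eqref{eq:b} a fixed $\varphi\in C_c^\infty(\R^6)$ equal to $1$ on the unit ball.

\section{Truncated scattering solution}\label{sec:scattering}

The construction below is standard (compare~\cite{NRT-GP,Visconti}), and we include its proof. Let
\[
	K_R=\{(x,y)\in\R^3\times\R^3:\ |x|,\,|y|,\,|x-y|\le R\}.
\]

\begin{lemma}\label{lem:f}
For every $R\ge8$ there is a three-body symmetric $f\in C^1(\R^6)\cap H^2_{\rm loc}(\R^6)$ with $0\le f\le1$, such that the functions
\[
	1-f,\qquad U:=-2\Delta_{\cM}f+Vf,\qquad q:=2|\cM\nabla f|^2+Vf^2
\]
are supported in $K_R$, and
\begin{equation}\label{eq:f}
	|U|\le CbR^{-6},\qquad \int U=b,\qquad \int q=\int Uf\le b\,(1+CR^{-4}).
\end{equation}
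\end{lemma}

\begin{proof}
The functional in~\eqref{eq:b} is continuous, coercive and strictly convex on $\dot H^1(\R^6)\subset L^3(\R^6)$, so it has a unique minimizer $\omega$. The functional does not increase when $\varphi$ is replaced by $\min\{1,(\operatorname{Re}\varphi)_+\}$, and by~\eqref{eq:coordinates} it is invariant under permutations of the particles. Hence $0\le\omega\le1$ and $\omega$ is three-body symmetric. The Euler--Lagrange equation is
\[
	-2\Delta_{\cM}\omega=V(1-\omega),
\]
and testing it with $\omega$ gives $\int V(1-\omega)=b$. Thus $\omega$ is the convolution of the fundamental solution $\mathrm{const}\cdot|\cM^{-1}\bx|^{-4}$ with a bounded non-negative function of integral $b$ supported in the unit ball. It follows that $\omega\in C^1\cap H^2_{\rm loc}$ and
\begin{equation}\label{eq:decay}
	\omega\le CbR^{-4},\qquad|\nabla\omega|\le CbR^{-5}\qquad\text{on }\{|\bx|\ge R/4\}.
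\end{equation}

Fix a smooth radial $\zeta:\R^3\to[0,1]$, supported in the unit ball and equal to $1$ on the ball of radius $1/2$. Put
\[
	\chi(x,y)=\zeta\Big(\frac xR\Big)\zeta\Big(\frac yR\Big)\zeta\Big(\frac{x-y}R\Big),\qquad f=1-\chi\omega .
\]
The cut-off $\chi$ is three-body symmetric and supported in $K_R$. It equals $1$ on $\{|\bx|\le R/4\}$, which contains the support of $V$. Therefore
\[
	U=4\,\cM\nabla\chi\cdot\cM\nabla\omega+2\omega\Delta_{\cM}\chi .
\]
This vanishes for $|\bx|<R/4$, and $|U|\le CbR^{-6}$ by~\eqref{eq:decay}. As $\nabla f$ has compact support, integration by parts gives $\int U=\int Vf=b$ and $\int q=\int Uf$. Finally, $\int Uf=b-\int U\chi\omega\le b+Cb^2R^{-4}$, and $b\le C$.
\end{proof}

By~\eqref{eq:coordinates}, with $\nabla$ and $\Delta$ acting on all particles,
\begin{equation}\label{eq:lift}
	U_T=-\Delta f_T+V_Tf_T,\qquad q_T=|\nabla f_T|^2+V_Tf_T^2 .
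\end{equation}
We call a triple $T$ \emph{close} if its particles are pairwise within distance $R$. The functions $1-f_T$, $\nabla f_T$, $U_T$ and $q_T$ vanish unless $T$ is close.

\section{Lower bound}\label{sec:lower}

We will use boxes of side $\ell=\rho^{-1/2}$, which contain on average $\rho\ell^3=\ell$ particles. Let $\Lambda=[0,\ell]^3$, and let $E(n,\ell)$ be the infimum of the $n$-particle energy over all normalized $\Psi\in H^1(\Lambda^n)$, symmetric or not.

\begin{proposition}[Energy in a small box]\label{prop:box}
If $\ell\ge64$ and $0\le n\le4\ell$, then
\[
	E(n,\ell)\ge\gamma\, n(n-1)(n-2),\qquad\text{where }\gamma=\frac{b}{6\ell^6}\big(1-C\ell^{-1/2}\big).
\]
\end{proposition}

\subsection{Proof of Proposition~\ref{prop:box}}
We may assume $n\ge3$ and $b>0$. Apply Lemma~\ref{lem:f} with $R=\ell^{1/2}$. Denote by $\langle\cdot\rangle$ and $\Var$ the mean and the variance for the uniform probability measure on $\Lambda^n$. Take $\Psi\in H^1(\Lambda^n)$ with $\langle|\Psi|^2\rangle=1$. We have to bound from below
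\[
	E=\Big\langle|\nabla\Psi|^2+\sum_TV_T|\Psi|^2\Big\rangle .
\]
The Neumann Laplacian on a cube of side $\ell$ has spectral gap $\pi^2/\ell^2$ in every dimension, which gives the Poincar\'e inequality
\begin{equation}\label{eq:poincare}
	1-|\langle\Psi\rangle|^2=\Var\Psi\le\ell^2E .
\end{equation}

\medskip
\noindent\emph{Step 1: Integration by parts.}
Let $\theta_T$ be the indicator of the event that the center of mass of $T$ lies in $[R,\ell-R]^3$. Define
\[
	S=\sum_T\theta_TU_T,\qquad A=\sum_T\theta_T\nabla f_T,\qquad m=\binom n3\frac{(\ell-2R)^3}{\ell^9}\,b .
\]
A close triple with center of mass in $[R,\ell-R]^3$ lies in the interior of $\Lambda$. Hence, for integrable three-body symmetric $g$ supported in $K_R$, the coordinates $(c,\bx)$ give
\begin{equation}\label{eq:mean}
	\sum_T\langle\theta_Tg_T\rangle=\frac mb\int g .
\end{equation}
In particular $\langle S\rangle=m$. For each $T$, we now integrate by parts in its relative coordinate $\bx$, keeping its center of mass and the other particles fixed. The factor $\theta_T$ is then constant, and there is no boundary term. Using~\eqref{eq:coordinates} and summing over $T$, we get
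\[
	\langle S\Psi\rangle=\Big\langle A\cdot\nabla\Psi+\sum_T\theta_TV_Tf_T\Psi\Big\rangle .
\]
By the Cauchy--Schwarz inequality,
\[
	|\langle S\Psi\rangle|\le\sqrt{ED},\qquad\text{where } D=\Big\langle|A|^2+\sum_T\theta_TV_Tf_T^2\Big\rangle .
\]
Since $|\langle S\Psi\rangle-\langle S\rangle\langle\Psi\rangle|^2\le\Var S\,\Var\Psi$, we deduce from~\eqref{eq:poincare} that
\begin{equation}\label{eq:key}
	m\,|\langle\Psi\rangle|\le\sqrt E\,\Big(\sqrt D+\ell\sqrt{\Var S}\Big).
\end{equation}

\medskip
\noindent\emph{Step 2: Overlapping triples.}
The quantities $D$ and $\Var S$ do not involve $\Psi$, and one estimate handles both. Suppose that each $u_T\ge0$ depends only on the particles in $T$ and vanishes unless $T$ is close. Let $I_T$ be the indicator that $T$ is close. Then, summing over ordered pairs $(T,T')$,
\begin{equation}\label{eq:overlap}
	\sum_{T\cap T'\ne\emptyset}\langle u_Tu_{T'}\rangle\le\sum_{T\cap T'\ne\emptyset}\langle u_T^2I_{T'}\rangle\le\Big(1+\frac CR\Big)\sum_T\langle u_T^2\rangle .
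\end{equation}
The first inequality follows from $2u_Tu_{T'}\le u_T^2I_{T'}+u_{T'}^2I_T$. For the second, fix $T$ and $k\in\{1,2\}$. At most $3n^k$ triples $T'$ have exactly $k$ particles outside $T$. Averaging $I_{T'}$ over these $k$ particles gives at most $(CR^3/\ell^3)^k$, and $nR^3/\ell^3\le4/R$.

If $T$ and $T'$ are disjoint, then $\nabla f_T\cdot\nabla f_{T'}=0$. Thus~\eqref{eq:overlap} with $u_T=\theta_T|\nabla f_T|$, followed by~\eqref{eq:mean} and~\eqref{eq:f}, gives
\[
	D\le\Big(1+\frac CR\Big)\sum_T\langle\theta_Tq_T\rangle\le\Big(1+\frac CR\Big)m .
\]
The terms of $S$ have non-negative means, and terms belonging to disjoint triples are independent. Thus~\eqref{eq:overlap} with $u_T=\theta_T|U_T|$ gives
\[
	\Var S\le\sum_{T\cap T'\ne\emptyset}\langle u_Tu_{T'}\rangle\le C\,\frac mb\int U^2\le CmR^{-6}.
\]

\medskip
\noindent\emph{Step 3: Conclusion.}
As $\ell=R^2$, these two bounds turn~\eqref{eq:key} into $m|\langle\Psi\rangle|^2\le(1+C/R)E$. Adding $m$ times~\eqref{eq:poincare}, we obtain
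\[
	m\le\Big(1+\frac CR+m\ell^2\Big)E .
\]
Here $m\ell^2\le Cn^3\ell^{-4}\le C/\ell$ and $m=\binom n3b\,\ell^{-6}(1-2/R)^3$. The proposition follows. \qed

\subsection{Proof of the lower bound in Theorem~\ref{thm:main}}
Let $\ell=\rho^{-1/2}$, with $\rho$ so small that $\ell\ge64$ and $\gamma\ge0$. We claim that
\begin{equation}\label{eq:linear}
	E(n,\ell)\ge\gamma\big(3\ell^2(n-2)-2\ell^3\big)\qquad\text{for all }n\ge0 .
\end{equation}
For $n\le4\ell$ this follows from Proposition~\ref{prop:box}, because $n(n-1)(n-2)\ge(n-2)_+^3$ and the convex function $t_+^3$ lies above its tangent $3\ell^2t-2\ell^3$. For $n>4\ell$, split the particles into groups whose sizes $k$ satisfy $\lfloor2\ell\rfloor\le k<2\lfloor2\ell\rfloor$. Since $V\ge0$, we may drop the triples that are not contained in one group. Each group has energy at least $\gamma k(2\ell-3)^2\ge3\gamma\ell^2k$, so $E(n,\ell)\ge3\gamma\ell^2n$. This proves~\eqref{eq:linear}.

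Now take $L$ to be a multiple of $\ell$ and tile $\Omega$ by $(L/\ell)^3$ boxes $Q$. Decompose $\Omega^N$ according to which box contains each particle, and drop the triples that are not contained in one box. On a piece with $n_Q$ particles in $Q$, the energy is at least $\sum_QE(n_Q,\ell)$ times the squared norm of the wave function on that piece. Since $\sum_Qn_Q=N$, the bound~\eqref{eq:linear} yields
\[
	\frac{\inf\sigma(H_{N,L})}{L^3}\ge\gamma\Big(3\ell^2\frac N{L^3}-\frac6\ell-2\Big).
\]
In the thermodynamic limit $\ell^2N/L^3\to1$, and therefore
\[
	e_{\rm 3B}(\rho)\ge\gamma\Big(1-\frac6\ell\Big)\ge\frac16b\rho^3\big(1-C\rho^{1/4}\big).
\]
This is the claimed lower bound. \qed

\section{Upper bound}\label{sec:upper}

Apply Lemma~\ref{lem:f} with $R=\rho^{-1/7}\ge8$, and let $L>2R$. We regard $\Omega$ as a torus and replace $1-f$, $V$, $U$ and $q$ by the sums of their translates under $L\Z^6$. These translates have disjoint supports. The three-body symmetry and~\eqref{eq:lift} are preserved, and distances are now measured on the torus. This replacement can only increase $V$, so it is allowed in an upper bound. For $0\le k\le N$, put
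\[
	\Psi_k(x_1,\dots,x_k)=\prod_{T\subset\{1,\dots,k\}}f_T,\qquad Z_k=\int_{\Omega^k}\Psi_k^2,
\]
where empty products and $Z_0$ equal $1$. Our trial state is $\Psi_N$, a symmetric function in $H^1(\Omega^N)$.

\medskip
\noindent\emph{Step 1: The norm.}
If $x_{k+1}$ is at distance more than $R$ from $x_1,\dots,x_k$, then $\Psi_{k+1}=\Psi_k$. Hence $Z_{k+1}\ge(L^3-CNR^3)Z_k$ for $k<N$. As $NR^3/L^3\to\rho^{4/7}$, the prefactor is positive for small $\rho$ and large $N$, and then
\begin{equation}\label{eq:norm}
	Z_N\ge(L^3-CNR^3)^3Z_{N-3}>0 .
\end{equation}

\medskip
\noindent\emph{Step 2: The Jackson--Feenberg identity.}
Let $P_T=\prod_{T'\ne T}f_{T'}$, so that $\Psi_N=f_TP_T$. We have $\nabla\Psi_N=\sum_TP_T\nabla f_T$, and also $\nabla\Psi_N=P_T\nabla f_T+f_T\nabla P_T$ for each $T$. Consequently,
\[
	|\nabla\Psi_N|^2=\sum_TP_T\nabla f_T\cdot\nabla\Psi_N=\sum_T\Big(P_T^2|\nabla f_T|^2+\frac12f_T\nabla f_T\cdot\nabla(P_T^2)\Big).
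\]
Integrating the last term by parts on the torus gives
\[
	\int_{\Omega^N}|\nabla\Psi_N|^2=\frac12\sum_T\int_{\Omega^N}\big(|\nabla f_T|^2-f_T\Delta f_T\big)P_T^2 .
\]
We add the potential energy and use~\eqref{eq:lift} to obtain
\begin{equation}\label{eq:JF}
	\cE(\Psi_N)=\sum_T\int_{\Omega^N}w_TP_T^2,\qquad\text{where } w=\frac12(q+Uf).
\end{equation}
By~\eqref{eq:f}, the integrals over one period satisfy $\int w\le b(1+CR^{-4})$ and $\int|w|\le Cb$.

\medskip
\noindent\emph{Step 3: Conclusion.}
All terms in~\eqref{eq:JF} are equal, so take $T=\{1,2,3\}$ and fix $X=(x_4,\dots,x_N)$. We have $0\le P_T\le\Psi_{N-3}(X)$. If $T$ is close and $x_1$ is at distance more than $2R$ from all points of $X$, then no other triple meeting $T$ is close, and so $P_T=\Psi_{N-3}(X)$. The remaining $x_1$ fill a volume of at most $CNR^3$. Since $w_T$ vanishes unless $T$ is close, it follows that
\[
	\int_{\Omega^3}w_TP_T^2\dd x_1\dd x_2\dd x_3\le\Psi_{N-3}(X)^2\Big(L^3\int w+CNR^3\int|w|\Big).
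\]
Integrating over $X$ and using~\eqref{eq:norm}, we find
\[
	\frac{\inf\sigma(H_{N,L})}{L^3}\le\frac{\cE(\Psi_N)}{L^3Z_N}\le\frac b6\Big(\frac N{L^3}\Big)^3\,\frac{1+CR^{-4}+CNR^3/L^3}{(1-CNR^3/L^3)^3}.
\]
Since $R^{-4}=\rho R^3=\rho^{4/7}$, the thermodynamic limit gives
\[
	e_{\rm 3B}(\rho)\le\frac16b\rho^3\big(1+C\rho^{4/7}\big),
\]
and the proof of Theorem~\ref{thm:main} is complete. \qed

\begin{thebibliography}{99}

\bibitem{BBCO}
{\sc C.~Brennecke, M.~Brooks, C.~Caraci, and J.~Oldenburg}, {\em A short proof of Bose--Einstein condensation in the Gross--Pitaevskii regime and beyond}, Ann. Henri Poincar\'e, doi:10.1007/s00023-024-01465-8.

\bibitem{BFS}
{\sc B.~Brietzke, S.~Fournais, and J.~P.~Solovej}, {\em A simple 2nd order lower bound to the energy of dilute Bose gases}, Commun. Math. Phys., 376 (2020), pp.~323--351.

\bibitem{Brooks}
{\sc M.~Brooks}, {\em Second order energy expansion of Bose gases with three-body interactions}, arXiv:2406.19886.

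\bibitem{CM}
{\sc D.~Cioranescu and F.~Murat}, {\em A strange term coming from nowhere}, in Topics in the Mathematical Modelling of Composite Materials, Birkh\"auser, Boston, 1997, pp.~45--93.

\bibitem{Dyson}
{\sc F.~J.~Dyson}, {\em Ground-state energy of a hard-sphere gas}, Phys. Rev., 106 (1957), pp.~20--26.

\bibitem{JF}
{\sc H.~W.~Jackson and E.~Feenberg}, {\em Perturbation method for low states of a many-particle boson system}, Ann. Phys., 15 (1961), pp.~266--295.

\bibitem{JV}
{\sc L.~Junge and F.~L.~A.~Visconti}, {\em Ground state energy of a dilute Bose gas with three-body hard-core interactions}, arXiv:2406.09019.

\bibitem{LY}
{\sc E.~H.~Lieb and J.~Yngvason}, {\em Ground state energy of the low density Bose gas}, Phys. Rev. Lett., 80 (1998), pp.~2504--2507.

\bibitem{NRT}
{\sc P.~T.~Nam, J.~Ricaud, and A.~Triay}, {\em Ground state energy of the low density Bose gas with three-body interactions}, J.~Math. Phys., 63 (2022), 071903; arXiv:2201.13440.

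\bibitem{NRT-GP}
{\sc P.~T.~Nam, J.~Ricaud, and A.~Triay}, {\em The condensation of a trapped dilute Bose gas with three-body interactions}, Probab. Math. Phys., 4 (2023), pp.~91--149.

\bibitem{PS}
{\sc G.~P\'olya and G.~Szeg\H{o}}, {\em Isoperimetric Inequalities in Mathematical Physics}, Princeton University Press, 1951.

\bibitem{Ruelle}
{\sc D.~Ruelle}, {\em Statistical Mechanics. Rigorous Results}, World Scientific and Imperial College Press, 1999.

\bibitem{Visconti}
{\sc F.~L.~A.~Visconti}, {\em Ground state energy of dilute Bose gases with two-body and three-body interactions}, Ann. Henri Poincar\'e (2026); arXiv:2402.05646.

\end{thebibliography}

\end{document}
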